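# Arbitrary multi-body interactions in Bose-Einstein condensates from optical feedback, and their minimal photon cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that optical feedback can generate multi-body interactions of any order and any spatial form in a quasi-two-dimensional Bose-Einstein condensate (BEC). The key element is an interferometer that contains the atoms, transmits in exact proportion to their density, and exerts no force on them. Within the thin-medium mean-field model, chains of such elements produce every integrable, translation-invariant $(n+1)$-body interaction, reciprocal or not, without lower-order terms and without a small-phase expansion. The light crosses the cloud $\lceil n/2\rceil+1$ times, and no linear network with fewer passes can approximate the interaction. We also bound the spontaneous scattering from above and below. For a sign-definite three-body interaction of strength $v$, the smallest rate attainable with two passes is exactly $8v/\hbar b$, where $b$ is the resonant optical depth. The known nonreciprocal three-body interaction is obtained exactly at a finite rate, whereas its dichromatic realization needs a diverging rate as its error is reduced. Finally, we show that momentum conservation implies an energy functional for three-body interactions, but not for four-body ones.

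## I. INTRODUCTION

The phases and dynamics of a quantum gas depend on the range and shape of the forces between its atoms. Light offers extensive control over the two-body part of these forces. Multimode cavities give interactions of adjustable range [1], and a scanned laser coupled to a cavity can shape the pair potential almost at will [2]. A single mirror behind a BEC already yields a long-range oscillating interaction [3,4].

Control beyond pairs is more limited. Three-body interactions have been designed for polar molecules [5,6], Rydberg arrays [7] and coupled two-component gases [8]. Higher orders have been proposed for trapped-ion spins [9] and realized among momentum states in a cavity [10]. These interactions either act on discrete degrees of freedom or inherit their spatial form from the underlying mechanism. Measurement-based feedback is more flexible [11], but it requires detecting and processing the density in real time.

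The closest work to ours is that of Zhang, He, Pu, Zhou and Zhang [12]. They found that two colors of retroreflected light can cancel each other's two-body potential. What remains is a long-range three-body interaction that is nonreciprocal [13] and lets the condensate accelerate itself. Their scheme gives one order and one kernel, fixed by free-space diffraction. It also relies on small optical phase shifts, which we show to be costly in scattered photons.

Here we remove these restrictions. We construct a feedback network for any prescribed integrable kernel of any order, and prove that it uses the fewest possible passes. We then derive a lower bound on photon scattering that holds for every network. For sign-definite kernels the bound is attained at two- and three-body order. At higher orders it is met up to a factor linear in the order.

Several tools come from other fields. Repeated encounters with a modulator make linear optics nonlinear in the modulator's data [14]. This has been used for universal function approximation [15] and for $k$-local Ising energies [16]. Our count of passes adapts the polynomial method of quantum query complexity [17], and our interferometer is a linear combination of unitaries [18]. Its simplest form is used in dark-field Faraday imaging [19], and limits on imaging signal per scattered photon are known [20]. The new difficulty is that the modulator is the gas itself, which is pushed and heated by every pass.

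The paper proceeds as follows. Section II introduces the model and constructs the interactions. Section III derives the limits on passes and scattering. Section IV treats conservation laws and collapse, and Sec. V concludes.

## II. LIGHT-INDUCED MULTI-BODY INTERACTIONS

We use the model of Refs. [3,12]. A quasi-2D condensate of $N$ atoms of mass $m_a$, with density $\rho=|\psi|^2$, obeys

$$
i\hbar\,\partial_t\psi=\Big(-\frac{\hbar^2\nabla^2}{2m_a}+g\rho+V[\rho]\Big)\psi . \tag{1}
$$

We normalize a far-detuned field $E$ so that $|E|^2$ is its photon flux density. One pass through the cloud produces a phase shift, a dipole potential and a spontaneous scattering rate per atom,

$$
E\to e^{-i\beta\rho}E,\qquad V=\hbar\beta|E|^2,\qquad \gamma=\frac{4}{\sigma_0}\beta^2|E|^2 . \tag{2}
$$

Here $\beta=\sigma_0\Gamma/4\Delta$, with resonant cross section $\sigma_0$, linewidth $\Gamma$ and detuning $\Delta$. The first two relations are those of Ref. [12], and the third is the standard $\gamma=\Gamma V/\hbar\Delta$ [21].

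As in Ref. [12], each pass has its own detuning, and different beams do not interfere inside the cloud. In practice they would be distinguished by polarization, direction or frequency shifts. The optics is paraxial, and we neglect delays as well as absorption and diffraction within the cloud.

A general network with $P$ passes is then described by

$$
\begin{gathered}
E_{j+1}=T_j\,e^{-iB_j\rho}E_j,\\
V=\hbar\sum_{j=1}^{P}E_j^\dagger B_jE_j,\qquad
\gamma=\frac{4}{\sigma_0}\sum_{j=1}^{P}|B_jE_j|^2 .
\end{gathered}\tag{3}
$$

The vector $E_j(\mathbf r)$ lists all beams at stage $j$, and $E_1$ consists of plane waves. The real diagonal matrix $B_j$ holds their couplings, which are zero for beams that bypass the atoms. The operator $T_j$ represents translation-invariant linear optics without gain, so it is a matrix of norm at most one at each transverse wave vector. Reference [12] is the case $P=2$, $T_1=U\equiv e^{i\tau\nabla^2}$, where $\tau=d/k$ for mirror distance $d$ and wave number $k$. Networks with infinitely many beams are understood as limits of finite ones, and the constant $V[0]$ is always dropped.

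We fix a peak density $\rho_0$ and call $\rho$ *admissible* if $0\le\rho\le\rho_0$ and $N<\infty$. The resonant optical depth is $b=\sigma_0\rho_0$. We write $\langle f\rangle=N^{-1}\int\rho f\,d^2r$. The cost $\bar\gamma$ of a network is the supremum of $\langle\gamma\rangle$ over admissible densities.

Our target is the general $(n+1)$-body potential

$$
V_W(\mathbf r)=\int W(\mathbf x_1,\dots,\mathbf x_n)\prod_{j=1}^n\rho(\mathbf r-\mathbf x_j)\,d^2x_j . \tag{4}
$$

The kernel $W$ is real and integrable, and without loss of generality symmetric in its arguments. No symmetry between the source atoms and the atom at $\mathbf r$ is required. We define the strength as $v=\rho_0^n\|W\|_1$. Long-range kernels that are only locally integrable are included for a cloud confined to a bounded region, since they can be cut off at its diameter.

### A. A force-free density mask

Fix $0<\theta<1$ and set $\delta=\pi(1-\theta)/2$. The triangular wave

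$$
\frac{8}{\pi^2}\sum_{m\ \rm odd}(-1)^{(m-1)/2}\,\frac{\sin mx}{m^2}
$$

equals $2x/\pi$ for $|x|\le\pi/2$. Averaging it over a tent function of half-width $\delta$ rounds the corners and leaves the linear part unchanged for $|x|\le\pi/2-\delta$. Hence

$$
\begin{gathered}
\sum_m c_m\sin mx=\frac{2x}{\pi}\quad\text{for }|x|\le\frac{\pi\theta}{2},\\
c_m=\frac{8(-1)^{(m-1)/2}}{\pi^2m^2}\left[\frac{\sin(m\delta/2)}{m\delta/2}\right]^2 ,
\end{gathered}\tag{5}
$$

where $m$ runs over positive odd integers from now on. The coefficients obey

$$
\sum_m|c_m|\le1,\qquad \sum_m m^2|c_m|=\frac{4}{\pi\delta},\qquad
\sum_{m>M}|c_m|\le\frac{16}{3\pi^2\delta^2M^3}. \tag{6}
$$

The first relation follows from $\sum_m m^{-2}=\pi^2/8$. The second follows from $\sum_m m^{-2}\sin^2(m\delta/2)=\pi\delta/8$. The third, for odd $M$, follows from $\sum_{m>M}m^{-4}\le1/(6M^3)$.

Now split an incident field $E(\mathbf r)$ into arms $(m,\pm)$ with amplitude factors $a_m=\sqrt{|c_m|/2}$. Image each arm onto the cloud with coupling $\pm m\beta$, where $\beta=\pi\theta/2\rho_0$. Then recombine the arms with factors $\pm i\,\mathrm{sgn}(c_m)a_m$. Since $2\sum_m a_m^2\le1$, neither step needs gain.

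The output is $t(\rho)E$ with $t(\rho)=\sum_m c_m\sin(m\beta\rho)$, so $|t|\le1$. The mask adds $4\kappa^2|E|^2/\sigma_0$ to the scattering rate, where $\kappa^2=\beta^2\sum_m m^2|c_m|$. For admissible densities, Eqs. (5) and (6) give

$$
t(\rho)=\theta\,\frac{\rho}{\rho_0},\qquad \kappa^2=\frac{2\theta^2}{(1-\theta)\rho_0^2}. \tag{7}
$$

The arms $(m,+)$ and $(m,-)$ have equal intensities and opposite couplings. Their dipole potentials therefore cancel at every point, for any incident field and any density. In a single pass, the mask multiplies the light by the density without acting on the atoms.

### B. Interactions of any order and shape

Let $L=\lceil n/2\rceil$. Take real functions $h_1,\dots,h_n$ with $\|h_j\|_1=1$. Convolution with $h_j$ is a Fourier-plane filter of modulus at most one. We send two mutually coherent plane waves, each of flux density $\Phi$, through alternating masks and filters. The first meets $L$ masks and the second $n-L$, giving

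$$
\begin{aligned}
A&=\sqrt\Phi\;h_1*\big(t\,h_2*(t\cdots h_L*t)\big),\\
A'&=\sqrt\Phi\;h_{L+1}*\big(t\,h_{L+2}*(t\cdots h_n*t)\big).
\end{aligned}\tag{8}
$$

For $n=1$ we simply have $A'=\sqrt\Phi$. The amplitude in either chain never exceeds $\sqrt\Phi$.

A balanced beam splitter forms $(A\pm A')/\sqrt2$, and these two beams make a final pass with couplings $\pm\beta_r$. Only this pass exerts a force. For admissible densities its potential is

$$
2\hbar\beta_rAA'=2\hbar\beta_r\Phi\Big(\frac{\theta}{\rho_0}\Big)^n\int\prod_{j=1}^n h_j(\mathbf y_j)\,\rho(\mathbf r-\mathbf x_j)\,d^2y_j , \tag{9}
$$

where $\mathbf x_j=\mathbf y_1+\dots+\mathbf y_j$ for $j\le L$, and $\mathbf x_j=\mathbf y_{L+1}+\dots+\mathbf y_j$ for $j>L$. This is a pure $(n+1)$-body potential, obtained with $L+1$ passes. We call the arrangement a *channel*.

The map $\mathbf y\mapsto\mathbf x$ has unit Jacobian, so $W$ has the same norm in both sets of variables. For any $\eta>0$ it has an expansion

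$$
W(\mathbf x(\mathbf y))=\sum_s w_s\prod_{j=1}^n h_{s,j}(\mathbf y_j),\qquad \sum_s|w_s|\le(1+\eta)\|W\|_1 . \tag{10}
$$

To see this standard fact, average $W$ over the cells of successively finer dyadic grids in $\mathbf y$. The averages converge in $L^1$ and have norm at most $\|W\|_1$. Choose a subsequence $W_0,W_1,\dots$ with $\sum_l\|W_{l+1}-W_l\|_1\le\eta\|W\|_1$. Both $W_0$ and each difference are sums of products of normalized indicator functions of squares. In each case the moduli of the coefficients add up to the norm, which proves Eq. (10).

We assign one channel to each term, choosing its flux and the sign of $\beta_r$ so that $2\hbar\beta_r\Phi_s(\theta/\rho_0)^n=w_s$. The channel potentials add. Thus **$V=V_W$ exactly for every admissible density, with $P=\lceil n/2\rceil+1$ passes.**

Channel $s$ contains $n$ masks and the final pass, so

$$
\gamma_s\le\frac{4\Phi_s}{\sigma_0}\big(n\kappa^2+2\beta_r^2\big).
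$$

Choosing $\beta_r^2=n\kappa^2/2$ and using Eq. (7), we find

$$
\gamma_s\le\frac{8|w_s|\rho_0^n}{\hbar b}\,\theta^{1-n}\sqrt{\frac{n}{1-\theta}} . \tag{11}
$$

For $\theta=1-1/(2n)$ we have $\theta^{1-n}\le\sqrt e$, and the square root equals $\sqrt2\,n$. Since $8\sqrt{2e}<18.7$, summing over channels with $\eta=0.01$ gives

$$
\bar\gamma\le 19\,n\,\frac{v}{\hbar b}. \tag{12}
$$

A finite network keeps the channels $s\le S$ and the arms $m\le M$. With $\delta=\pi/4n$, Eq. (6) shows that each transmission changes by at most $n^2/M^3$. A product of $n$ factors of modulus at most one then changes by at most $n^3/M^3$. Using $\theta^{-n}\le2$, we obtain

$$
|V-V_W|\le\rho_0^n\Big(\sum_{s>S}|w_s|+\frac{2n^3}{M^3}\sum_s|w_s|\Big), \tag{13}
$$

uniformly in position and in admissible density.

Equation (12) still holds for the finite network, so accuracy costs additional beams but no additional scattering. The truncated masks remain force-free and odd in $\rho$. All terms of order below $\rho^n$ are therefore exactly absent in every finite network. The large-detuning condition $4|\beta|\ll\sigma_0$ holds for all beams when $b\gg M,n$.

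### C. The diffractive three-body interaction without small phases

The three-body potential of Ref. [12] can be written as

$$
V^{\rm III}=\Lambda\big[\,|U\rho|^2-\mathrm{Re}\,U(\rho^2)\big]. \tag{14}
$$

There it arises from two colors with forward couplings $\pm\beta$, at second order in $\phi=\beta\rho_0$. The neglected terms are of relative order $\phi^2$. We now show that Eq. (5) makes Eq. (14) exact with plain mirrors alone.

Take $\theta=1/2$, so that $\beta=\pi/4\rho_0$. Use colors $(m,\pm)$ with forward couplings $\pm m\beta$, flux densities $\Phi_m$, return couplings $\beta'_m$ and a common $\tau$. The forward beams give a constant potential. The returning fields are $1+Uu_{m\pm}$ times $\sqrt{\Phi_m}$, where $u_{m\pm}=e^{\mp im\beta\rho}-1$.

Integrating Eq. (5) gives $\sum_m(c_m/m)(1-\cos mx)=x^2/\pi$ for $|x|\le\beta\rho_0$. We apply this to $x=\beta\rho(\mathbf r)$, to $x=\beta\rho(\mathbf r')$ and to their difference, and find

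$$
\begin{aligned}
\sum_{m,\pm}\frac{c_m}{m}\,u_{m\pm}(\mathbf r)&=-\frac{2\beta^2}{\pi}\rho(\mathbf r)^2,\\
\sum_{m,\pm}\frac{c_m}{m}\,u_{m\pm}(\mathbf r)\,u^*_{m\pm}(\mathbf r')&=\frac{4\beta^2}{\pi}\rho(\mathbf r)\rho(\mathbf r').
\end{aligned}\tag{15}
$$

The kernel of $U$ is bounded and $|u_{m\pm}|\le m\beta\rho$, so sums and integrals may be interchanged. Since $|1+Uu|^2=1+2\,\mathrm{Re}\,Uu+|Uu|^2$, the choice

$$
\hbar\Phi_m\beta'_m=\frac{\pi\Lambda c_m}{4\beta^2m}
$$

yields Eq. (14) with no correction of any order.

To compare the costs, we use the unitarity of $U$. It gives $\langle|Uu_{m\pm}|^2\rangle\le\rho_0\|u_{m\pm}\|_2^2/N\le m^2\phi^2$. The average $\langle|1+Uu_{m\pm}|^2\rangle$ is thus at most $(1+m\phi)^2$. With $|\beta'_m|=m\beta/(1+m\phi)$, the pair $m$ scatters at a mean rate of at most

$$
\frac{16\Phi_m m^2\beta^2}{\sigma_0}=\frac{16|\Lambda|\rho_0^2}{\hbar b}\,|c_m|(1+m\phi).
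$$

The Cauchy-Schwarz inequality gives $\sum_m|c_m|m\phi\le\kappa\rho_0=1$, and so

$$
\bar\gamma\le\frac{32|\Lambda|\rho_0^2}{\hbar b}. \tag{16}
$$

In the dichromatic scheme, each color has $2\hbar\Phi\beta'\beta^2=\Lambda$. For $\phi<1$ it scatters at a mean rate of at least

$$
\frac{4\Phi}{\sigma_0}\big[\beta^2+\beta'^2(1-\phi)^2\big]\ge\frac{8\Phi|\beta\beta'|(1-\phi)}{\sigma_0}.
$$

For any choice of return detunings, the two colors together therefore require

$$
\bar\gamma\ge\frac{8(1-\phi)}{\phi}\,\frac{|\Lambda|\rho_0^2}{\hbar b}. \tag{17}
$$

This diverges as $\epsilon^{-1/2}$ when the relative error $\epsilon\sim\phi^2$ is reduced. Equation (16) gives zero error at a finite cost.

## III. LIMITS ON PASSES AND PHOTON SCATTERING

The bounds in this section hold for all networks of the form (3), with any number of beams and phase shifts of any size. We say that a sequence of finite networks *approximates* $V_W$ if its potentials converge to $V_W$, uniformly in $\mathbf r$, for each admissible density.

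### A. Minimal number of passes

Take admissible clouds $\rho_1,\dots,\rho_n$ with disjoint supports, and let $\rho_z=\sum_a z_a\rho_a$ with $z_a\in\{0,1\}$. Because the clouds do not overlap,

$$
e^{-iB_j\rho_z}=1+\sum_a z_a\big(e^{-iB_j\rho_a}-1\big). \tag{18}
$$

By Eq. (3), $E_j$ is a polynomial of degree at most $j-1$ in the $z_a$. Hence $V[\rho_z]$ has degree at most $2P-2$.

The alternating sum $D[V]=\sum_z(-1)^{n-\sum_a z_a}V[\rho_z]$ removes every monomial that lacks one of the $z_a$. It therefore vanishes whenever $2P-2<n$. For the target, however,

$$
D[V_W](\mathbf r)=n!\int W(\mathbf x_1,\dots,\mathbf x_n)\prod_a\rho_a(\mathbf r-\mathbf x_a)\,d^2x_a . \tag{19}
$$

If $W\neq0$, it has a Lebesgue point $(\mathbf x_1^0,\dots,\mathbf x_n^0)$ with distinct entries at which it does not vanish. Choose small uniform discs centered at $-\mathbf x^0_a$ as the clouds. Then Eq. (19) is nonzero near $\mathbf r=0$.

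Any network with $2P-2<n$ thus errs by at least $2^{-n}|D[V_W]|$ on one of the $2^n$ densities $\rho_z$. This bound does not depend on the network, so approximation is impossible. Together with Sec. II B, we conclude that **the minimal number of passes is $\lceil n/2\rceil+1$ for every nonzero integrable kernel.**

In particular, the higher-order terms of a two-pass scheme such as Ref. [12] never couple more than three separated atoms. A third pass gives access to all four- and five-body interactions.

### B. Minimal scattering rate

Fix an admissible $\rho$ and consider the densities $\lambda\rho$ with $0\le\lambda\le1$. Define $F(\lambda)=N^{-1}\int\rho\,V[\lambda\rho]\,d^2r$. Each field is a plane wave plus a square-integrable part, and Eq. (3) gives

$$
\partial_\lambda E_j=-i\sum_{l<j}S_{jl}\,\rho B_lE_l,\qquad
S_{jl}=T_{j-1}e^{-i\lambda B_{j-1}\rho}\cdots T_l\,e^{-i\lambda B_l\rho}.
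$$

Every $S_{jl}$ has norm at most one on square-integrable fields. With $q_j=\|\rho B_jE_j\|_2$, it follows that

$$
\begin{aligned}
N|F'(\lambda)|&=2\hbar\Big|\sum_j\mathrm{Re}\!\int(\rho B_jE_j)^\dagger\,\partial_\lambda E_j\,d^2r\Big|\\
&\le2\hbar\sum_{l<j}q_lq_j\le\hbar(P-1)\sum_jq_j^2\\
&=\frac{\hbar(P-1)\sigma_0}{4}\int\rho^2\,\gamma[\lambda\rho]\,d^2r
\le\frac{\hbar(P-1)b}{4}\,N\bar\gamma .
\end{aligned}\tag{20}
$$

The last step uses $\rho\le\rho_0$ and the admissibility of $\lambda\rho$.

Thus $F$ has a Lipschitz constant of at most $\hbar(P-1)b\bar\gamma/4$, and such a bound survives pointwise limits. For networks that approximate $V_W$, the limit is $\lambda^n\langle V_W\rangle$, whose slope at $\lambda=1$ is $n\langle V_W\rangle$. Let $\gamma_{\min}$ be the infimum of $\liminf\bar\gamma$ over all approximating sequences with $P$ passes. We have shown that

$$
\gamma_{\min}\ge\frac{4n}{P-1}\,\frac{\sup_\rho|\langle V_W\rangle|}{\hbar b}. \tag{21}
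$$

If $W$ has a fixed sign, the supremum equals $v$. It is approached by discs of uniform density $\rho_0$ and growing radius.

For $n\le2$ the bound is attained by a simpler network. Every mask is then lit by a plane wave, and we replace it by the two-arm mask $t=\sin\beta\rho$ with small $\phi=\beta\rho_0$. For a V-type atom this is the dark-field Faraday arrangement [19]. Linearly polarized light is tuned midway between the two circular transitions and sent through a crossed polarizer.

For $n=2$, choose $|\beta_r|=1/\rho_0$ and $2\hbar\beta_r\Phi_s\beta^2=w_s$. Since $|A|,|A'|\le\phi\sqrt{\Phi_s}$, we get

$$
\gamma_s\le\frac{4\Phi_s}{\sigma_0}\Big(2\beta^2+\frac{2\phi^2}{\rho_0^2}\Big)=\frac{8|w_s|\rho_0^2}{\hbar b}. \tag{22}
$$

The inequality $1-x^2/6\le(\sin x)/x\le1$ gives $|V-V_W|\le(1+\eta)v\phi^2/3$. The error therefore vanishes as $\phi\to0$ while the cost stays fixed.

This is the essential difference from Eq. (17). The light that returns to the atoms is dark except for the signal, so it can be tuned closer to resonance without raising the total cost.

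For $n=1$, the choice $|\beta_r|=\beta$ and $2\hbar\beta_r\Phi_s\beta=w_s$ gives $\gamma_s\le(4+2\phi^2)|w_s|\rho_0/\hbar b$ in the same way.

We now let $\eta,\phi\to0$ and combine these results with Eqs. (12) and (21). For **every sign-definite integrable kernel at the minimal number of passes**,

$$
\frac{\hbar b\,\gamma_{\min}}{v}\;
\begin{cases}
=4, & \text{two-body},\\
=8, & \text{three-body},\\
\in[\,6,\;19n\,], & (n+1)\text{-body},\ n\ge3 .
\end{cases}\tag{23}
$$

A pure three-body interaction thus costs only twice as much scattering as a two-body interaction of equal strength. The upper bounds also hold for kernels that change sign.

Additional passes reduce the cost further. Replacing each pass by $K$ re-imaged passes of coupling $\beta/K$, as in multi-pass microscopy [22], leaves $V$ unchanged and divides $\gamma$ by $K$. The $1/P$ dependence in Eq. (21) is therefore also correct.

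## IV. DYNAMICS OF THE CONDENSATE

### A. Energy conservation and self-acceleration

The interaction of Ref. [12] conserves neither energy nor momentum. With the kernel now free, we can ask whether these two properties always go together.

Let $W$ be smooth and rapidly decaying, with Fourier transform $\hat W$. For wave vectors with $\mathbf k_0+\dots+\mathbf k_n=0$, let $K_j$ be $\hat W$ evaluated at all of them except $\mathbf k_j$. For any test function $f$,

$$
\int fV_W\,d^2r=\int K_0\,\hat f(\mathbf k_0)\prod_{j=1}^n\hat\rho(\mathbf k_j)\,\frac{d^2k_j}{(2\pi)^2}.
$$

An energy functional exists precisely when $\delta V(\mathbf r)/\delta\rho(\mathbf r')$ is symmetric, that is, when all $K_j$ coincide. The total force $\mathbf F=\int V_W\nabla\rho\,d^2r$ becomes, after symmetrization,

$$
\mathbf F=\frac{i}{n+1}\int\Big(\sum_{j=0}^n\mathbf k_jK_j\Big)\,\hat\rho(\mathbf k_0)\prod_{j=1}^n\hat\rho(\mathbf k_j)\,\frac{d^2k_j}{(2\pi)^2}. \tag{24}
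$$

A symmetric multilinear form is determined by its diagonal. Hence $\mathbf F$ vanishes for all admissible densities if and only if $\sum_{j=1}^n\mathbf k_j(K_j-K_0)=0$.

For $n\le2$, the vectors $\mathbf k_1,\dots,\mathbf k_n$ are linearly independent almost everywhere, which forces $K_j=K_0$. A three-body interaction therefore either has an energy functional or makes some clouds accelerate themselves. Both types can be realized with two passes. An example of the first is

$$
W\propto\exp\!\big[-\big(|\mathbf x_1|^2+|\mathbf x_2|^2+|\mathbf x_1-\mathbf x_2|^2\big)/\ell^2\big],
$$

which is symmetric in the three sides of the atomic triangle. Being sign-definite, it is produced at the optimal rate of Eq. (23).

For $n\ge3$ a third possibility appears. In dimensionless units, define the $2\times2$ matrix $G=\sum_{l=0}^n\mathbf k_l\mathbf k_l^{T}$ and the vector $\mathbf a=\sum_{l=0}^n|\mathbf k_l|^2\mathbf k_l$. Set

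$$
K_j=e^{-\mathrm{tr}\,G}\big[\,|\mathbf k_j|^2\det G-\mathbf k_j^{T}\,\mathrm{adj}(G)\,\mathbf a\,\big]. \tag{25}
$$

Each $K_j$ is real, even, and the same symmetric function of the other wave vectors. Equation (25) thus defines a real, rapidly decaying kernel.

Since $G\,\mathrm{adj}(G)=\det G$, we have $\sum_j\mathbf k_jK_j=0$, and momentum is conserved. Now take the wave vectors $(\pm2,0)$ and $(0,\pm1)$, with any others set to zero. Then $\mathbf a=0$ and $K_j\propto|\mathbf k_j|^2$, so the $K_j$ differ. This interaction has no energy functional, yet it never accelerates the center of mass. Its four-body version can be generated with three passes, and not with two.

### B. Absence of collapse

Reference [12] reports a diffusive collapse in numerical solutions with the truncated potential (14). The optical potentials themselves saturate at high density, and this prevents a finite-time singularity.

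For a finite set of colors and plain mirrors, the kernel of $U$ has modulus $1/(4\pi\tau)$. With $u=e^{-i\beta\rho}-1$, this gives

$$
\|Uu\|_\infty\le\frac{|\beta|N}{4\pi\tau},\qquad \|\nabla Uu\|_\infty\le\frac{|\beta|\,\|\nabla\rho\|_1}{4\pi\tau}.
$$

For a finite network of Sec. II B, whose filters are bounded, each stage satisfies

$$
\|\nabla\, h*(tE)\|_\infty\le\sqrt\Phi\,\|h\|_\infty\|t'\|_\infty\|\nabla\rho\|_1+\|\nabla E\|_\infty .
$$

In both cases $\|\nabla V\|_\infty\le C\|\nabla\rho\|_1$ for all densities, admissible or not. The constant $C$ depends only on the network and on $N$.

Let $g\ge0$, and let $\mathcal E$ be the sum of the kinetic and contact energies of a smooth solution of Eq. (1). Then $d\mathcal E/dt=-\int\mathbf j\cdot\nabla V\,d^2r$, where $\mathbf j$ is the current. Using $\|\mathbf j\|_1\le(\hbar/m_a)\sqrt N\|\nabla\psi\|_2$ and $\|\nabla\rho\|_1\le2\sqrt N\|\nabla\psi\|_2$, we obtain

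$$
\mathcal E(t)\le\mathcal E(0)\,e^{4CNt/\hbar}. \tag{26}
$$

The Gagliardo-Nirenberg inequality bounds $\int\rho^2\,d^2r$ by a constant times $N\|\nabla\psi\|_2^2$. No finite fraction of the atoms can therefore gather at isolated points in a finite time. This applies to the untruncated paraxial potential of Ref. [12]. It does not exclude strong contraction, and it makes no claim about the truncated equation.

## V. CONCLUSIONS

We have shown that optical feedback can generate every integrable multi-body interaction in a quasi-2D condensate. The construction is exact below a chosen peak density, and its finite versions have explicit error bounds and no lower-order terms. It uses the fewest possible passes. For sign-definite three-body interactions we found the exact minimal scattering rate, together with a dark-field scheme that attains it. The interaction of Ref. [12] can be produced with neither its small-phase error nor the associated diverging cost.

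All results hold within the dispersive, paraxial mean-field model and require a large optical depth. We have not treated photon shot noise, finite apertures, or corrections from the discreteness of the atoms. The number of channels can be large for a complicated kernel, and we have not minimized it. The sharp scattering constants remain open beyond three-body order and for kernels that change sign.

The two-pass dark-field scheme is the natural first experiment. It would allow reciprocal and nonreciprocal three-body interactions to be compared in one apparatus. With a third pass, the loss of an energy functional could be studied separately from self-acceleration.
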